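\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Magnetic systems with infinitely many Zoll energies]{On magnetic systems on surfaces with infinitely many Zoll energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J99, 53C24, 58E10}
\keywords{Magnetic flows, Zoll systems, conjugate points}

\begin{abstract}
We classify the smooth magnetic systems on closed oriented surfaces of positive genus whose flow is Zoll on infinitely many energy levels, with no assumption on where these levels lie. Either the curvature and the magnetic function are constant, or the system belongs to an explicit family on flat tori found by Asselle and Benedetti. We also prove rigidity on the two-sphere in several cases, among them the real-analytic one.
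\end{abstract}

\maketitle

%%%%%%%%%%%
\section{Introduction}

Throughout the paper $\Sigma$ is a closed, connected and oriented surface, endowed with a \textit{magnetic system} $(g,f)$, that is, with a smooth Riemannian metric $g$ and a smooth function $f:\Sigma\to\R$. The $(g,f)$-\textit{geodesics} are the unit speed solutions of
$$\nabla_{\dot\gamma}\dot\gamma=f(\gamma)\,\dot\gamma^\perp,$$
where $\perp$ is the positive rotation by a right angle. A particle of unit charge and mass which moves with energy $\frac1{2\lambda^2}$ in the magnetic field $f$ traces out a $(g,\lambda f)$-geodesic. Its dynamics at all energies is therefore described by the flows $\phi^t_\lambda$ which the $(g,\lambda f)$-geodesics define on the unit tangent bundle $S\Sigma$.

\begin{dfn}
The system $(g,\lambda f)$ is \textit{Zoll} if the orbits of $\phi^t_\lambda$ are those of a smooth free circle action. The \textit{Zoll set} of $(g,f)$ is
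$$\ZZ(g,f):=\{\lambda>0\ |\ (g,\lambda f)\text{ is Zoll}\}.$$
We call $(g,f)$ \textit{trivial} if $f$ and the Gaussian curvature $K$ of $g$ are constant.
\end{dfn}

A trivial system has Zoll set $\{\lambda>0\,|\,K+\lambda^2f^2>0\}$. On the other hand, a single Zoll energy is far from forcing triviality. Non-trivial examples were constructed on the two-torus by Asselle and Benedetti \cite{AB21} and by Asselle, Benedetti and Berti \cite{ABB}, and recently in every genus by Bohr and Paternain \cite{BP}. This leads to the following question, raised by Asselle and Lange \cite{AL} and again in \cite{AB22}.

\begin{qst}\label{qst:main}
How large can the Zoll set of a non-trivial magnetic system be?
\end{qst}

The known answers concern the two ends of the range of $\lambda$. In positive genus we have $\ZZ(g,f)\subset[h,+\infty)$, where $h=h(g,f)$ is the parameter corresponding to the Ma\~n\'e critical value of the universal cover, and $h=0$ for the two-torus. The main theorem of \cite{AL} says that $(g,f)$ is trivial if $\ZZ(g,f)$ accumulates both at $h$ and at $+\infty$. It is also shown there that accumulation at $h$ suffices in genus at least two. Asselle and Benedetti then proved, by means of a normal form for strong fields, that accumulation at $+\infty$ suffices on every surface; see \cite{BBS} for higher dimensions.

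\begin{thm*}{\cite[Theorem 1.9]{AB22}}
If $f\not\equiv0$ and $\ZZ(g,f)$ is unbounded, then $(g,f)$ is trivial.
\end{thm*}

These results leave open whether the Zoll set of a non-trivial smooth system can contain a whole interval. Moreover, it can be infinite, as was discovered in \cite{AB21,AB22}. We write the examples as follows. Let $\Sigma=\R^2/\Lambda$ be a flat torus and let $\Lambda^*:=\{k\,|\,k\cdot\Lambda\subset2\pi\Z\}$. Choose $k\in\Lambda^*\setminus\{0\}$, $q_0\in\R^2$, $c\neq0$ and $e\in(0,1)$, and set
\begin{equation}\label{eq:kepler}
f(q):=\frac{c}{1-e\cos E},\qquad\text{where}\quad E-e\sin E=k\cdot(q-q_0).
\end{equation}
Then, with $J_1$ the Bessel function of the first kind of order one,
\begin{equation}\label{eq:besselset}
\ZZ(g,f)=\Big\{\lambda>0\ \Big|\ J_1\Big(\frac{|k|}{\lambda|c|}\Big)=0\Big\},
\end{equation}
which is a sequence converging to zero. Our main result says that in positive genus there are no other examples.

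\begin{thm}\label{thm:main}
Let $(g,f)$ be a magnetic system on a surface of genus at least one. Then $\ZZ(g,f)$ is infinite if and only if one of the following holds:
\begin{enumerate}[a)]
\item $g$ has constant curvature and $f$ is a non-zero constant;
\item $(\Sigma,g)$ is a flat torus and $f$ has the form \eqref{eq:kepler}.
\end{enumerate}
\end{thm}

\begin{cor}
In genus at least two, a magnetic system which is Zoll at infinitely many energies is trivial. On the two-torus, a magnetic system which is Zoll on an infinite bounded set of energies is trivial.\qed
\end{cor}

Let $\bar f$ and $\bar K$ be the averages of $f$ and $K$ over $\Sigma$. In view of \cite{AB22}, to prove Theorem \ref{thm:main} we have to understand a finite accumulation point $\lambda_*$ of $\ZZ(g,f)$. There is no model flow to perturb from at such a point, and we argue instead in three steps:
\begin{itemize}
\item In Section \ref{section:2} we show that the Jacobi fields of a Zoll system vanish exactly twice per period, and we compute the average of the inverse period.
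\item In Section \ref{section:3} we show that, if $\bar K+\lambda_*^2\bar f^2>0$, then the flow $\phi^t_{\lambda_*}$ is periodic, and each of its orbits is a stable critical point of the length among curves enclosing the same magnetic flux. Integrating the stability inequality over $S\Sigma$ gives
\begin{equation}\label{eq:key}
\big(\bar K-2\lambda_*^2\bar f^2\big)\int_\Sigma(f-\bar f)^2\mu_g\geq0,
\end{equation}
where $\mu_g$ is the area form, and the case of equality is rigid. Together with a Hopf-type argument for $\bar K+\lambda_*^2\bar f^2=0$, this leaves only flat tori with $\lambda_*=0$.
\item In Section \ref{section:4} we treat flat tori. For small $\lambda$, every direction occurring in the Fourier series of $f$ focuses certain trajectories. Two different directions would produce too many conjugate points on a single orbit. Hence $f$ depends on one variable, and the flow can be integrated.
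\end{itemize}
For rotationally invariant systems on the two-torus, a partial rigidity result at $\lambda_*=0$ is contained in \cite[Theorem 1.11]{AB22}. The idea of integrating an index inequality over $S\Sigma$ goes back to Hopf \cite{Hopf} and Green \cite{Green}. Other borrowed ideas are credited where they are used.

On the two-sphere, \eqref{eq:key} is useful only if $\lambda_*$ is not too small. In Section \ref{section:5} we obtain the following partial result.

\begin{thm}\label{thm:sphere}
Let $(g,f)$ be a magnetic system on $S^2$ such that $f\not\equiv0$ and $\ZZ(g,f)$ is infinite. Then $(g,f)$ is trivial in each of the following cases:
\begin{enumerate}[a)]
\item $g$ and $f$ are real-analytic;
\item $f$ is constant;
\item infinitely many $\lambda\in\ZZ(g,f)$ satisfy $2\lambda^2\bar f^2\geq\bar K$.
\end{enumerate}
\end{thm}

The assumption $f\not\equiv0$ is needed to exclude Zoll metrics. Case b) may be compared with a theorem of Junior and Miranda \cite{JM}, which needs only one value of $\lambda$, taken from a set of full measure, but requires $g$ to be close to the round metric. We do not know the answer to the following

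\begin{qst}
Does Theorem \ref{thm:sphere} hold for all smooth systems with $f\not\equiv0$? In genus at least two, is there a universal bound for the cardinality of the Zoll set of a non-trivial system?
\end{qst}

%%%%%%%%%%%
\section{Zoll magnetic systems for a fixed value of the parameter $\lambda$}
\label{section:2}

This section collects what we need to know about a single Zoll energy. Reversing time replaces $f$ with $-f$, so from now on we assume that $\bar f\geq0$. We regard functions and forms on $\Sigma$ as objects on $S\Sigma$ via the projection $\pi:S\Sigma\to\Sigma$. We write $\langle\cdot\rangle$ for the average over $S\Sigma$ with respect to the Liouville measure, which is preserved by all the flows $\phi^t_\lambda$, $\lambda\in\R$. Whenever they are defined, we set
$$\omega(\lambda):=\sqrt{\bar K+\lambda^2\bar f^2},\qquad \A(\lambda):=\frac{2\pi}{\lambda\bar f+\omega(\lambda)},\qquad\delta^2:=\langle(f-\bar f)^2\rangle.$$

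Let $X$ be the geodesic vector field, $V$ the generator of the rotations of the fibres, and $H:=[V,X]$. We have $[V,H]=-X$ and $[X,H]=KV$, and the coframe $(\alpha,\beta,\psi)$ dual to $(X,H,V)$ satisfies $\diff\psi=-K\mu_g$. The flow $\phi^t_\lambda$ is generated by $F_\lambda=X+\lambda fV$, and
$$[F_\lambda,V]=-H,\qquad[F_\lambda,H]=-\lambda fF_\lambda+\kappa_\lambda V,\qquad\text{where}\quad\kappa_\lambda:=K-\lambda Hf+\lambda^2f^2.$$
The function $Hf(q,v)=\diff_qf(v^\perp)$ is odd in $v$, whence
\begin{equation}\label{eq:meankappa}
\langle\kappa_\lambda\rangle=\omega(\lambda)^2+\lambda^2\delta^2.
\end{equation}
By the bracket relations, the solutions of the linearized flow along an orbit have the form $aF_\lambda+\eta H+\dot\eta V$, where
\begin{equation}\label{eq:jacobi}
\ddot\eta+\kappa_\lambda\eta=0.
\end{equation}
We refer to the solutions of \eqref{eq:jacobi} as \textit{Jacobi fields}. Since $\partial_\lambda F_\lambda=fV$, the same computation gives, for fixed $z\in S\Sigma$,
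\begin{equation}\label{eq:variation}
\partial_\lambda\phi^t_\lambda(z)=aF_\lambda+uH+\dot uV,\qquad\text{with}\quad\dot a=\lambda fu,\quad\ddot u+\kappa_\lambda u=f,
\end{equation}
and $a(0)=u(0)=\dot u(0)=0$.

For $\lambda\in\ZZ(g,f)$ the orbits are the fibres of a circle bundle $p:S\Sigma\to O$, and their minimal period is a smooth function $L:S\Sigma\to(0,+\infty)$.

\begin{prop}\label{prop:fixed}
Let $\lambda\in\ZZ(g,f)$. Then:
\begin{enumerate}[a)]
\item $\langle1/L\rangle=\omega(\lambda)/2\pi$;
\item every non-zero Jacobi field along the orbit of $z\in S\Sigma$ is $L(z)$-periodic and has exactly two zeros in $[0,L(z))$.
\end{enumerate}
\end{prop}

The proof relies on two results from the literature. The first is due to Benedetti and Kang; their sign conventions turn into ours by reversing the orientation of $\Sigma$. A homotopy in $S\Sigma$ from a positively oriented fibre of $\pi$ to a loop $(\gamma,\dot\gamma)$ projects to a disk in $\Sigma$ bounded by $\gamma$. Such disks are called \textit{admissible}.

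\begin{thm*}{\cite[Proposition 1.3 and Theorem 1.8]{BK}}
Let $\bar f\geq0$ and $\lambda\in\ZZ(g,f)$. Then $\bar K+\lambda^2\bar f^2>0$, the surface $O$ is diffeomorphic to $\Sigma$, and $p$ has Euler number $\pm\chi(\Sigma)$. Every prime orbit $(\gamma,\dot\gamma)$ is freely homotopic to a positively oriented fibre of $\pi$, and for every admissible disk $C$ its length satisfies
\begin{equation}\label{eq:action}
\ell(\gamma)-\lambda\int_Cf\mu_g=\A(\lambda).
\end{equation}
\end{thm*}

The second is due to Giroux and Kanda.

\begin{thm*}{\cite{Giroux,Kanda}}
The contact structures $\xi_m=\ker\big(\sin(m\varphi)\,\diff x-\cos(m\varphi)\,\diff y\big)$, $m\geq1$, on $\R^2/\Z^2\times\R/2\pi\Z$ are pairwise non-diffeomorphic.
\end{thm*}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
We write $\omega=\omega(\lambda)$. As the Liouville measure is invariant, every bounded measurable function $h$ on $S\Sigma$ satisfies
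\begin{equation}\label{eq:birkhoff}
\langle h\rangle=\Big\langle\frac1L\int_0^Lh\circ\phi^t_\lambda\,\diff t\Big\rangle.
\end{equation}

a) Suppose first that $\bar K\neq0$. Write $\lambda f\mu_g=cK\mu_g+\diff\theta$, with $c=\lambda\bar f/\bar K$ and $\theta$ a one-form on $\Sigma$. The form $\sigma:=\alpha+c\psi-\theta$ satisfies $\diff\sigma=\diff\alpha-\lambda f\mu_g$. By Stokes' theorem and \eqref{eq:action}, its integral over any prime orbit is
$$2\pi c+\A(\lambda)=\frac{2\pi\lambda\bar f}{\bar K}+\frac{2\pi(\omega-\lambda\bar f)}{\bar K}=\frac{2\pi\omega}{\bar K}.$$
Moreover $\langle\sigma(F_\lambda)\rangle=1+c\lambda\bar f=\omega^2/\bar K$, and the claim is \eqref{eq:birkhoff} for $h=\sigma(F_\lambda)$. If $\bar K=0$, write $K\mu_g=\diff\theta$. Then $\sigma:=\psi+\theta$ is closed, hence has integral $2\pi$ over any prime orbit, and $\langle\sigma(F_\lambda)\rangle=\lambda\bar f=\omega$. We conclude in the same way.

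b) We adapt a covering argument used by LeBrun and Mason \cite{LM} for Zoll projective structures. For a Jacobi field $\eta$ along the orbit of $z$, the vector $\diff p(\eta H+\dot\eta V)\in T_{p(z)}O$ does not depend on $t$. This shows that $\eta$ is $L(z)$-periodic, and identifies the space of Jacobi fields with $T_{p(z)}O$. If $\eta_1,\eta_2$ is a basis with Wronskian one, then $\diff p(V)$ at the point $\phi^t_\lambda(z)$ corresponds to $\eta_1(t)\eta_2-\eta_2(t)\eta_1$. The plane curve $(\eta_1,\eta_2)$ has positive angular velocity. Thus the map
$$j:S\Sigma\to SO,\qquad j(z):=\R_+\cdot\diff_zp(V),$$
into the bundle of tangent rays of $O$ restricts on each orbit to a covering of a fibre. If $m\geq1$ is the number of sheets, then every non-zero Jacobi field has $2m$ zeros per period. Comparing Euler numbers we get $|\chi(O)|=m|\chi(\Sigma)|$, so that $m=1$ unless $\Sigma$ is a torus.

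If $\Sigma$ is a torus, identify $O$ with $\R^2/\Z^2$ and write $j=(p,\vartheta)$, where $\vartheta:S\Sigma\to\R/2\pi\Z$ is the angle of the ray. The plane field $\xi$ spanned by $F_\lambda$ and $V$ has two descriptions:
$$\xi_{(q,v)}=\diff\pi^{-1}(\R v),\qquad\xi=\ker\big(\sin\vartheta\;p^*\diff x-\cos\vartheta\;p^*\diff y\big).$$
Let $p':N\to\R^2/m\Z^2$ be the pull-back of $p$ under the covering $\R^2/m\Z^2\to O$. Then $N$ covers $S\Sigma$, and $\pi_1(N)\subset\pi_1(S\Sigma)\cong\Z^3$ is generated by $m\cdot\pi_1(S\Sigma)$ and by the class of the orbits. The latter is also the class of the fibres of $\pi$, so $N$ is the unit tangent bundle of a finite cover of $\Sigma$. By the first description, the lift of $\xi$ to $N$ is diffeomorphic to $\xi_1$. On the other hand, the degree of $\vartheta$ along any loop in $N$ is divisible by $m$, so $\vartheta=m\varphi$ for some $\varphi:N\to\R/2\pi\Z$. The map $(p',\varphi)$ is a diffeomorphism, and by the second description the lift of $\xi$ is diffeomorphic to $\xi_m$. Therefore $m=1$.
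\end{proof}

%%%%%%%%%%%
\section{Zoll magnetic systems for a convergent sequence of values of $\lambda$}
\label{section:3}

In this section we fix a sequence $\lambda_n\in\ZZ(g,f)$ which converges to some $\lambda_*\in[0,+\infty)$, with $\lambda_n\neq\lambda_*$, and we denote by $L_n$ the period function of $\phi^t_{\lambda_n}$. The genus is arbitrary. Our goal is the following

\begin{prop}\label{prop:accumulation}
Assume that $\bar f>0$, and that either $2\lambda_*^2\bar f^2\geq\bar K$ or $f$ is constant. Then $K$ and $\lambda_*f$ are constant.
\end{prop}

By continuity $\omega(\lambda_*)$ is defined and non-negative. We begin with the case in which it is positive, where the limit flow turns out to have the following property.

\begin{dfn}
Let $\lambda\geq0$ be such that $\omega(\lambda)>0$, and set $T(\lambda):=2\pi/\omega(\lambda)$. We say that $\lambda$ has \textit{property} (P) if, with $T=T(\lambda)$:
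\begin{enumerate}
\item[(P1)] $\phi^T_\lambda$ is the identity;
\item[(P2)] along every orbit, each non-zero Jacobi field is $T$-periodic and has exactly two zeros in $[0,T)$;
\item[(P3)] along every orbit, the equation $\ddot u+\kappa_\lambda u=f$ has a $T$-periodic solution with
$$\frac1T\int_0^Tfu\,\diff t=\frac{\bar f^2}{\omega(\lambda)^2}.$$
\end{enumerate}
\end{dfn}

For two smooth maps of the variable $\lambda$ we write $h_1\simeq h_2$ if they have the same Taylor series at $\lambda_*$. By Rolle's theorem, this holds as soon as they agree at infinitely many $\lambda_n$.

\begin{lem}\label{lem:jets}
Assume that $\omega(\lambda_*)>0$. Let $z_n\in S\Sigma$ be such that, along a subsequence, $z_n\to z$ and $L_n(z_n)\to T\in(0,+\infty)$. Then $T=T(\lambda_*)$, condition \emph{(P3)} holds along the $\phi^t_{\lambda_*}$-orbit of $z$, and
\begin{equation}\label{eq:flat}
\phi_\lambda^{T(\lambda)}(z)\simeq z.
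\end{equation}
\end{lem}

\begin{proof}
We pass to the subsequence. Clearly $\phi^T_{\lambda_*}(z)=z$. Let $D$ be a small disk through $z$ transverse to $F_{\lambda_*}$. The implicit function theorem gives $\epsilon>0$, an open interval $I\ni\lambda_*$, a connected neighborhood $D'\subset D$ of $z$, and a smooth function $\tau$ on $I\times D'$, such that $\tau(\lambda,z')$ is the unique $t\in(T-\epsilon,T+\epsilon)$ with $\phi^t_\lambda(z')\in D$. Sliding $z_n$ along its orbit we can assume that $z_n\in D'$. For large $n$ the set
$$\{z'\in D'\ |\ |L_n(z')-T|<\epsilon\}=\{z'\in D'\ |\ L_n(z')=\tau(\lambda_n,z')\}$$
is non-empty, open and closed in $D'$, so it contains $z$. Writing $\tau(\lambda):=\tau(\lambda,z)$, we obtain $L_n(z)=\tau(\lambda_n)$, and hence
\begin{equation}\label{eq:flat2}
\phi_\lambda^{\tau(\lambda)}(z)\simeq z.
\end{equation}

The arcs $\Gamma_\lambda(s):=\pi\big(\phi_\lambda^{s\tau(\lambda)}(z)\big)$, $s\in[0,1]$, are closed for $\lambda=\lambda_n$ and $\lambda=\lambda_*$. We close them up for all $\lambda$ near $\lambda_*$ by setting, in a chart around $\pi(z)$,
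$$c_\lambda(s):=\Gamma_\lambda(s)-\rho(s)\big(\Gamma_\lambda(1)-\Gamma_\lambda(0)\big),$$
where $\rho$ is a cut-off function supported near $s=1$ with $\rho(1)=1$. The loops $c_\lambda$ are based at $\pi(z)$, and $c_\lambda\simeq\Gamma_\lambda$ together with all derivatives in $s$. Let $\ell(\lambda)$ be the length of $c_\lambda$, so that $\ell\simeq\tau$.

The loop $\phi^t_{\lambda_*}(z)$, $t\in[0,T]$, is a uniform limit of prime orbits of the flows $\phi^t_{\lambda_n}$, so $c_{\lambda_*}$ bounds an admissible disk. We attach to it the cylinder swept out by the loops between $c_{\lambda_*}$ and $c_\lambda$, and let $\Phi(\lambda)$ be the integral of $f\mu_g$ over the resulting disk. For $\lambda=\lambda_n$ with $n$ large, this thin cylinder is homotopic, relative to its boundary, to the projection of a thin cylinder in $S\Sigma$ joining the two orbits. Thus \eqref{eq:action} applies at $\lambda_n$, and
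\begin{equation}\label{eq:jetaction}
\ell-\lambda\Phi\simeq\A.
\end{equation}

Let $t$ be the arc-length along $c_\lambda$, let $k_\lambda$ be its geodesic curvature, and let $u_\lambda:=g(\partial_\lambda c_\lambda,\dot c_\lambda^\perp)$. As the endpoints are fixed, the first variation formulas read
$$\ell'(\lambda)=-\int_{c_\lambda}k_\lambda u_\lambda\,\diff t,\qquad\Phi'(\lambda)=-\int_{c_\lambda}fu_\lambda\,\diff t.$$
Since $k_\lambda\simeq\lambda f\circ c_\lambda$, we have $\ell'\simeq\lambda\Phi'$. Differentiating \eqref{eq:jetaction} now gives $\Phi\simeq-\A'$. Using $\A'=-\bar f\A/\omega$ we conclude that
\begin{equation}\label{eq:jets}
\tau\simeq\ell\simeq\A-\lambda\A'=\frac{2\pi}{\omega},\qquad-\Phi'\simeq\A''=\frac{2\pi\bar f^2}{\omega^3}.
\end{equation}
The first relation yields $T=T(\lambda_*)$ and, together with \eqref{eq:flat2}, also \eqref{eq:flat}. Finally, $u:=u_{\lambda_*}$ is the function in \eqref{eq:variation}. Differentiating \eqref{eq:flat2} once we get $u(T)=\dot u(T)=0$, so $u$ is $T$-periodic, and (P3) is the second relation in \eqref{eq:jets} evaluated at $\lambda_*$.
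\end{proof}

We have no a priori bound on the functions $L_n$. We obtain one from their continuity, much as in \cite[Section 3]{AL} and \cite{BBS} for strong fields.

\begin{lem}\label{lem:P}
If $\omega(\lambda_*)>0$, then $\lambda_*$ has property \emph{(P)}, and \eqref{eq:flat} holds for all $z\in S\Sigma$.
\end{lem}

\begin{proof}
Set $T:=T(\lambda_*)$. We claim that $L_n\to T$ uniformly. By Proposition \ref{prop:fixed} a), the function $L_n$ attains the value $T(\lambda_n)$, which tends to $T$. If the claim failed, the intermediate value theorem would give $\epsilon\in(0,T)$ and, for infinitely many $n$, points $z_n$ with $|L_n(z_n)-T|=\epsilon$. A subsequence would then contradict Lemma \ref{lem:jets}.

Lemma \ref{lem:jets} therefore applies to every constant sequence $z_n=z$, which proves (P1), (P3) and \eqref{eq:flat}. For (P2), note that if $\eta$ is a non-zero Jacobi field, then the curve $(\dot\eta,\eta)$ in $\R^2\setminus\{0\}$ always crosses the axis $\eta=0$ transversally and counterclockwise. Hence, if the curve is closed, the number of zeros of $\eta$ is twice its winding number. By Proposition \ref{prop:fixed} b), for $\lambda_n$ these curves close up at time $L_n$ with winding number one, and this passes to the limit.
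\end{proof}

The next lemma is the heart of the argument. Its first step is a classical criterion for the constrained stability of a critical point of index one; see \cite{Maddocks}, and \cite{Koiso} for surfaces of constant mean curvature.

\begin{lem}\label{lem:rigid}
Assume that $\bar f>0$, that $\lambda$ has property \emph{(P)}, and that either $2\lambda^2\bar f^2\geq\bar K$ or $f$ is constant. Then $K$ and $\lambda f$ are constant.
\end{lem}

\begin{proof}
We drop $\lambda$ from the notation. Fix $z\in S\Sigma$ and regard $f$ and $\kappa$ as $T$-periodic functions of $t$ along the orbit of $z$. On smooth $T$-periodic functions consider the symmetric form
$$Q(v,w):=\frac1T\int_0^T(\kappa vw-\dot v\dot w)\,\diff t.$$
Let $\nu_0<\nu_1\leq\nu_2<\nu_3\leq\dots$ be the $T$-periodic eigenvalues of $-\frac{\diff^2}{\diff t^2}-\kappa$. By the oscillation theorem \cite[Chapter 8, Theorem 3.1]{CL}, the eigenfunctions of $\nu_0$ have no zeros, and those of $\nu_{2i-1}$ and $\nu_{2i}$ have exactly $2i$ zeros per period. Thus (P2) gives $\nu_1=\nu_2=0$, so that $Q$ is not positive definite on any plane. The function $u$ in (P3) satisfies
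$$Q(u,v)=\frac1T\int_0^Tfv\,\diff t,\qquad Q(u,u)=\frac{\bar f^2}{\omega^2}>0.$$
It follows that $Q(u,u)Q(v,v)\leq Q(u,v)^2$ for all $v$. In other words, the form
$$\B(v,w):=\frac{\omega^2}{\bar f^2}\Big(\frac1T\int_0^Tfv\,\diff t\Big)\Big(\frac1T\int_0^Tfw\,\diff t\Big)-Q(v,w)$$
is positive semi-definite. In particular, the continuous function
$$\Delta(z):=\B(1,1)+2\B(\cos\omega t,\cos\omega t)+2\B(\sin\omega t,\sin\omega t)$$
is non-negative. With $f_l:=\frac1T\int_0^Tfe^{-il\omega t}\,\diff t$, Bessel's inequality gives
\begin{align*}
\Delta(z)&=\frac{\omega^2}{\bar f^2}\big(f_0^2+2|f_1|^2\big)-\frac3T\int_0^T\kappa\,\diff t+2\omega^2\\
&\leq\frac1T\int_0^T\Big(\frac{\omega^2}{\bar f^2}f^2-3\kappa+2\omega^2\Big)\diff t.
\end{align*}
Averaging over $z$ and using \eqref{eq:meankappa} we find
$$0\leq\langle\Delta\rangle\leq\frac{\omega^2}{\bar f^2}(\bar f^2+\delta^2)-3(\omega^2+\lambda^2\delta^2)+2\omega^2=\frac{\bar K-2\lambda^2\bar f^2}{\bar f^2}\,\delta^2,$$
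which is \eqref{eq:key}. By assumption the right-hand side is not positive, so $\Delta\equiv0$.

Along every orbit, $\cos\omega t$ and $\sin\omega t$ therefore lie in the kernel of $\B$. Choose a non-zero linear combination $v$ of them with $\int_0^Tfv\,\diff t=0$. Then $Q(v,\cdot)=0$, that is, $(\kappa-\omega^2)v=0$. As the zeros of $v$ are isolated, we get $\kappa\equiv\omega^2$ on $S\Sigma$. Now \eqref{eq:meankappa} gives $\lambda\delta=0$. So $\lambda f$ is constant, and then so is $K=\kappa-\lambda^2f^2$.
\end{proof}

In the remaining case the limit flow has no conjugate points. The second half of the next proof is a version of Hopf's argument; for magnetic flows see \cite{Bialy,AMT}.

\begin{lem}\label{lem:hopf}
If $\omega(\lambda_*)=0$, then $K$ and $\lambda_*f$ are constant.
\end{lem}

\begin{proof}
We claim that no non-zero Jacobi field of $\phi^t_{\lambda_*}$ vanishes twice. Suppose otherwise. Since the zeros are simple, we find $t_0>0$ and a non-empty open set $W\subset S\Sigma$ such that, for all large $n$ and all $z\in W$, some non-zero Jacobi field along the $\phi^t_{\lambda_n}$-orbit of $z$ has two zeros in $[0,t_0]$. Take any orbit of $\phi^t_{\lambda_n}$ and a non-zero Jacobi field $\eta$ along it. If the orbit is in $W$ at time $t$, then $\eta$ has a zero in $[t,t+t_0]$ by Sturm's separation theorem. As $\eta$ has two zeros per period, the orbit spends time at most $2t_0$ in $W$ during one period. By \eqref{eq:birkhoff} and Proposition \ref{prop:fixed} a),
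$$0<\langle\mathbf 1_W\rangle\leq2t_0\langle1/L_n\rangle=\frac{t_0}{\pi}\,\omega(\lambda_n)\longrightarrow0,$$
which is absurd.

By the claim, $\int_\R(\dot v^2-\kappa_{\lambda_*}v^2)\,\diff t\geq0$ along every orbit and for all smooth $v$ with compact support. We take $v(t)=\rho(\epsilon t)\,h(\phi^t_{\lambda_*}(z))$, with $\rho$ a bump function and $h\in C^\infty(S\Sigma)$. Averaging over $z$, multiplying by $\epsilon$ and letting $\epsilon\to0$ we get
$$\big\langle(F_{\lambda_*}h)^2-\kappa_{\lambda_*}h^2\big\rangle\geq0.$$
By \eqref{eq:meankappa}, this quadratic form has the value $-\lambda_*^2\delta^2$ at $h=1$. Hence $\lambda_*\delta=0$, and $h=1$ lies in the kernel of the form, which means that $\kappa_{\lambda_*}\equiv0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:accumulation}]
Apply Lemmas \ref{lem:P} and \ref{lem:rigid} if $\omega(\lambda_*)>0$, and Lemma \ref{lem:hopf} otherwise.
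\end{proof}

%%%%%%%%%%%
\section{Zoll magnetic systems on flat tori for values of $\lambda$ tending to zero}
\label{section:4}

Proposition \ref{prop:accumulation} gives no information on $f$ if $\lambda_*=0$. In this section we fill this gap for the two-torus.

\begin{prop}\label{prop:flat}
Let $(g,f)$ be a magnetic system on a flat torus $\R^2/\Lambda$. If $\ZZ(g,f)$ contains a sequence $\lambda_n\to0$, then $f$ is constant or has the form \eqref{eq:kepler}. Conversely, if $f$ has the form \eqref{eq:kepler}, then \eqref{eq:besselset} holds.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In cases a) and b) the Zoll set is infinite. Conversely, let $\ZZ(g,f)$ be infinite. Since $\bar K\leq0$, while $\bar K+\lambda^2\bar f^2>0$ for $\lambda\in\ZZ(g,f)$, we have $\bar f>0$. If $\ZZ(g,f)$ is unbounded, then a) holds by \cite[Theorem 1.9]{AB22}. Otherwise there is an accumulation point $\lambda_*\in[0,+\infty)$, and $K$ and $\lambda_*f$ are constant by Proposition \ref{prop:accumulation}. If $\lambda_*>0$, this is a). If $\lambda_*=0$, then $\bar K\geq0$. So $(\Sigma,g)$ is a flat torus, and Proposition \ref{prop:flat} applies.
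\end{proof}

For the rest of the section $\Sigma=\R^2/\Lambda$ is flat and $\bar f>0$, and we lift all curves to $\R^2$. To $k\in\Lambda^*\setminus\{0\}$ we associate the positive orthonormal linear coordinates $(x,y)$ with $y(q)=k\cdot q/|k|$. A smooth function $h$ on the torus is periodic in $x$, and we denote by $h^\circ(y)$ its average in this variable. The function $b:=f^\circ$ is periodic with mean $\bar f$, and it is non-constant if the Fourier coefficient $\hat f_k$ is non-zero. We let $Y_\pm(\tau,s)$ be the solution of
$$\partial_\tau^2Y_\pm=\pm b(Y_\pm),\qquad Y_\pm(0,s)=s,\qquad\partial_\tau Y_\pm(0,s)=0.$$
These equations govern a trajectory in a weak field while it is almost parallel to the $x$-axis, as the following standard averaging argument shows.

\begin{lem}\label{lem:averaging}
Let $\epsilon_n\to0$ be positive numbers, and let $\gamma_n=(x_n,y_n)$ be $(g,\epsilon_n^2f)$-geodesics with $y_n(0)=s$ and $\dot\gamma_n(0)=\pm\partial_x$, the sign being fixed. Then $y_n(\tau/\epsilon_n)\to Y_\pm(\tau,s)$ locally uniformly in $\tau$. If the sign is positive and $\eta_n$ is the Jacobi field along $\gamma_n$ with $\eta_n(0)=1$ and $\dot\eta_n(0)=0$, then also $\eta_n(\tau/\epsilon_n)\to\partial_sY_+(\tau,s)$ locally uniformly.
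\end{lem}

\begin{proof}
We restrict $\tau=\epsilon_nt$ to a compact interval. The velocity then turns by an angle $O(\epsilon_n)$, so $\dot\gamma_n=\pm\partial_x+O(\epsilon_n)$. For a smooth function $h$ on the torus we can write $h-h^\circ=\partial_xG$ with $G$ smooth on the torus. Then $\frac{\diff}{\diff t}G(\gamma_n)=\pm(h-h^\circ)(\gamma_n)+O(\epsilon_n)$, and integrating we get
\begin{equation}\label{eq:average}
\int_0^\tau(h-h^\circ)\big(\gamma_n(r/\epsilon_n)\big)\,\diff r=O(\epsilon_n).
\end{equation}
The function $Y_n(\tau):=y_n(\tau/\epsilon_n)$ satisfies $Y_n''=f(\gamma_n)\dot x_n$ and $Y_n'(0)=0$. By \eqref{eq:average},
$$Y_n'(\tau)=\pm\int_0^\tau b(Y_n)\,\diff r+O(\epsilon_n),$$
and the first claim follows from Gronwall's lemma.

For the positive sign, $\zeta_n(\tau):=\eta_n(\tau/\epsilon_n)$ solves $\zeta_n''=(\partial_yf(\gamma_n)+O(\epsilon_n))\zeta_n$ by \eqref{eq:jacobi}. In particular $\zeta_n$ and $\zeta_n'$ are uniformly bounded. Integrating by parts, and using \eqref{eq:average} for $h=\partial_yf$ and the first claim, we obtain
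$$\zeta_n'(\tau)=\int_0^\tau b'\big(Y_+(r,s)\big)\zeta_n(r)\,\diff r+o(1).$$
The function $\partial_sY_+(\cdot,s)$ solves the same equation without error term and has the same initial value, so Gronwall's lemma applies again.
\end{proof}

\begin{lem}\label{lem:focus}
If $b$ is not constant, then there are $s\in\R$ and $\tau_0>0$ such that $b(s)>0$ and $\partial_sY_+(\pm\tau_0,s)=0$.
\end{lem}

\begin{proof}
Write $Y=Y_+$. This function is even in $\tau$, and $\partial_sY(0,s)=1$. If the lemma fails, then $\partial_sY(\tau,s)>0$ for all $\tau$ whenever $b(s)>0$. Let $B$ be a primitive of $b$. We have $B(y)\to\pm\infty$ for $y\to\pm\infty$, and
\begin{equation}\label{eq:energy}
B(Y)=B(s)+\tfrac12P^2,\qquad\text{where}\quad P:=\partial_\tau Y.
\end{equation}

We first show that $b>0$. Let $s_0$ be the largest preimage of some regular value of $B$. Then $b(s_0)>0$ and $B>B(s_0)$ on $(s_0,+\infty)$, so $Y(\tau,s_0)\to+\infty$ for $\tau\to+\infty$ by \eqref{eq:energy}. If $b$ had a zero, by periodicity there would be a first one $s_1>s_0$. But then $Y(\tau,s_0)<Y(\tau,s_1)=s_1$ for all $\tau$, which is impossible.

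Hence $w:=(B^{-1})'=1/(b\circ B^{-1})$ is smooth, positive and periodic, and we can use $c=B(s)$ as a parameter in place of $s$. By \eqref{eq:energy} we have $\partial_\tau P=1/w(c+\frac12P^2)$. So $P$ takes all positive values, and
$$\tau=\int_0^Pw\big(c+\tfrac12r^2\big)\,\diff r.$$
Differentiating this identity and \eqref{eq:energy} with respect to $c$, at fixed $\tau$, gives
$$0<b(Y)\,\partial_cY=1+P\,\partial_cP=1-\frac{P\,I_P(c)}{w(c+\frac12P^2)},\qquad I_P(c):=\int_0^Pw'\big(c+\tfrac12r^2\big)\,\diff r.$$
Thus $I_P(c)<\max w/P$ for all $c\in\R$ and all $P>0$. For fixed $P$ the function $I_P$ is periodic with mean zero, so the mean of $|I_P|$ is at most $2\max w/P$. Writing $w(c)=\sum_\nu\hat w_\nu e^{i\nu c}$, we deduce that the Fourier coefficients
$$i\nu\,\hat w_\nu\int_0^Pe^{i\nu r^2/2}\,\diff r$$
of $I_P$ tend to zero for $P\to+\infty$. For $\nu\neq0$ the Fresnel integral has a non-zero limit, whence $\hat w_\nu=0$. Therefore $w$ is constant, and so is $b$.
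\end{proof}

\begin{lem}\label{lem:onevariable}
If $\ZZ(g,f)$ contains a sequence $\lambda_n\to0$, then all $k\in\Lambda^*$ with $\hat f_k\neq0$ lie on one line through the origin.
\end{lem}

\begin{proof}
Suppose that $\hat f_{k_1}$ and $\hat f_{k_2}$ are non-zero for linearly independent $k_1,k_2$. For $i=1,2$ let $(x^i,y^i)$ and $b_i$ be the coordinates and the function associated with $k_i$, and let $s_i$ and $\tau_i$ be given by Lemma \ref{lem:focus}. Fix $R>\max\{\tau_1,\tau_2\}$ and set $\epsilon_n:=\sqrt{\lambda_n}$.

The orbits of $\phi^t_{\lambda_n}$ are homotopic to the fibres of $\pi$. Hence the $(g,\lambda_nf)$-geodesics are closed curves in $\R^2$, of length at most $\max L_n$. Fix $n$ and a unit vector $v$, and let $\gamma_q$ be the $(g,\lambda_nf)$-geodesic with initial condition $(q,v)$. The map
$$\R^2\to\R^2,\qquad q\mapsto\big(\min y^1\circ\gamma_q,\ \min y^2\circ\gamma_q\big),$$
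is continuous and at bounded distance from the linear isomorphism $(y^1,y^2)$. By Brouwer's fixed point theorem it is surjective. So there is a $(g,\lambda_nf)$-geodesic $\gamma_n$ such that, for both $i=1$ and $i=2$, the function $y^i\circ\gamma_n$ has minimum $s_i$. Let $t_n^i$ be a time at which it is attained.

We have $\dot\gamma_n(t^i_n)=\pm\partial_{x^i}$. Since $b_i(s_i)>0$, the corresponding function $Y_-(\cdot,s_i)$ takes values smaller than $s_i$. By Lemma \ref{lem:averaging} the sign is therefore positive for large $n$. The zeros $\pm\tau_i$ of $\partial_sY_+(\cdot,s_i)$ are simple, so by the same lemma, for large $n$, there is a non-zero Jacobi field $\eta^i$ along $\gamma_n$ with two zeros in
$$I_i:=[t^i_n-R/\epsilon_n,\ t^i_n+R/\epsilon_n].$$
On $I_i$ we have $\dot\gamma_n=\partial_{x^i}+O(\epsilon_n)$. Thus $x^i\circ\gamma_n$ is strictly increasing on $I_i$, so that $I_i$ is shorter than the period of $\gamma_n$. Moreover, $I_1$ and $I_2$ are disjoint modulo the period, because $\partial_{x^1}\neq\partial_{x^2}$. By Sturm's separation theorem $\eta^1$ also vanishes somewhere in $I_2$. It then has three zeros per period, in contradiction with Proposition \ref{prop:fixed} b).
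\end{proof}

For functions of one variable the Zoll condition was determined in \cite{AB21}. We include the short computation in the form we need.

\begin{lem}\label{lem:integrable}
Let $f=f(y)$, and let $B$ be a primitive of $f$. Then $(g,\lambda f)$ is Zoll if and only if $f>0$ and the Fourier coefficients of $w:=(B^{-1})'$ satisfy $\hat w_\nu J_1(\nu/\lambda)=0$ for all $\nu$.
\end{lem}

\begin{proof}
If $f(y_0)=0$, then the line $y=y_0$ is a $(g,\lambda f)$-geodesic which does not close up in $\R^2$, and the system is not Zoll. So let $f>0$, and write $\dot\gamma=(\cos\theta,\sin\theta)$. Then $\dot\theta=\lambda f(y)>0$, and $c:=B(y)+\lambda^{-1}\cos\theta$ is a first integral. When $\theta$ increases by $2\pi$, the coordinate $y$ returns to its initial value, while $x$ changes by
$$\frac1\lambda\int_0^{2\pi}\cos\theta\;w\big(c-\lambda^{-1}\cos\theta\big)\,\diff\theta=-\frac{2\pi i}{\lambda}\sum_\nu\hat w_\nu J_1(\nu/\lambda)\,e^{i\nu c}.$$
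If the system is Zoll, this vanishes for all $c$. Conversely, if it vanishes for all $c$, then $F_\lambda/(\lambda f)$ generates an action of $\R/2\pi\Z$, which is free because it increases $\theta$ at unit speed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
By Lemmas \ref{lem:onevariable} and \ref{lem:integrable} we have $f=f(y)>0$ in suitable coordinates. Let $\nu$ and $\nu'$ be positive frequencies at which the Fourier coefficients of $w$ do not vanish. Since $w$ is periodic, $\nu=m\nu_0$ and $\nu'=m'\nu_0$ for some $\nu_0>0$ and positive integers $m,m'$. With $r_n:=\nu_0/\lambda_n\to+\infty$, both $mr_n$ and $m'r_n$ are zeros of $J_1$. By McMahon's expansion \cite[\S15.53]{Watson}, the large zeros $j$ of $J_1$ satisfy
$$j+\frac3{8j}\in\frac\pi4\Z+O(j^{-3}).$$
We multiply this relation for $j=mr_n$ by $m'$, the one for $j=m'r_n$ by $m$, and subtract:
$$\frac3{8r_n}\Big(\frac{m'}m-\frac m{m'}\Big)\in\frac\pi4\Z+O(r_n^{-3}).$$
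For $n\to+\infty$ this forces $m=m'$.

So $w$ has at most one positive frequency. After adding a constant to $B$ we can write
\begin{equation}\label{eq:w}
w(r)=\frac{1-e\cos\nu r}{c},\qquad c>0,\quad\nu>0,\quad0\leq e<1.
\end{equation}
If $e=0$, then $f$ is constant. Otherwise set $E:=\nu B(y)$. Then $f=1/w(B)=c/(1-e\cos E)$, and integrating \eqref{eq:w} gives $E-e\sin E=c\nu(y-y_0)$ for some $y_0$. This is \eqref{eq:kepler} with $k=c\nu\,\partial_y$. We have $k\in\Lambda^*$, because $f$ is $\Lambda$-periodic and has minimal period $2\pi$ as a function of $k\cdot q$.

Conversely, for $f$ as in \eqref{eq:kepler} with $c>0$, the function $B=cE/|k|$ is a primitive of $f$ in the variable $y$, and \eqref{eq:w} holds with $\nu=|k|/c$. Now \eqref{eq:besselset} follows from Lemma \ref{lem:integrable}.
\end{proof}

%%%%%%%%%%%
\section{On the finiteness of the Zoll set for $\Sigma=S^2$}
\label{section:5}

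This last section is devoted to Theorem \ref{thm:sphere}. On the two-sphere $\omega$ is positive and real-analytic on all of $\R$, so every finite accumulation point of the Zoll set has property (P). In the real-analytic case we can propagate this property into the range where Lemma \ref{lem:rigid} applies.

\begin{lem}\label{lem:analytic}
Let $(g,f)$ be a real-analytic magnetic system on $S^2$ whose Zoll set has an accumulation point $\lambda_*\in[0,+\infty)$. Then every $\lambda>0$ has property \emph{(P)}.
\end{lem}

\begin{proof}
For every $z\in SS^2$ the curve $\lambda\mapsto\phi_\lambda^{T(\lambda)}(z)$ is real-analytic on $\R$. By Lemma \ref{lem:P} and \eqref{eq:flat} it is constantly equal to $z$, which proves (P1). It follows that all Jacobi fields are $T(\lambda)$-periodic. The winding number of $(\dot\eta,\eta)$ over $[0,T(\lambda)]$ depends continuously on $\lambda$ and equals one at $\lambda_*$, which proves (P2). Finally, we differentiate $\phi_\lambda^{T(\lambda)}(z)=z$ with respect to $\lambda$. In the notation of \eqref{eq:variation}, and with $T=T(\lambda)$, we get $u(T)=\dot u(T)=0$ and
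$$\lambda\int_0^Tfu\,\diff t=a(T)=-T'(\lambda)=\lambda T\,\frac{\bar f^2}{\omega(\lambda)^2}.$$
For $\lambda>0$ this is (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By \cite[Theorem 1.9]{AB22} we can assume that $\ZZ(g,f)$ is bounded, so that it has an accumulation point $\lambda_*\in[0,+\infty)$. In case b) we have $\bar f>0$, and Proposition \ref{prop:accumulation} shows that $K$ is constant. In case c) we can choose $\lambda_*$ with $2\lambda_*^2\bar f^2\geq\bar K>0$. Then $\lambda_*$ and $\bar f$ are positive, and the same proposition shows that $K$ and $f$ are constant.

In case a) every $\lambda>0$ has property (P) by Lemma \ref{lem:analytic}. If $\bar f>0$, we conclude by applying Lemma \ref{lem:rigid} to a large $\lambda$. It remains to exclude that $\bar f=0$, in which case $T(\lambda)=T$ does not depend on $\lambda$. Choose $q\in S^2$ and $r\in(0,T)$ such that $f$ has no zeros on the closed ball of radius $r$ around $q$. Over this ball $\kappa_\lambda\to+\infty$ uniformly for $\lambda\to+\infty$, and a trajectory starting at $q$ stays in the ball up to time $r$. By Sturm's comparison theorem, for large $\lambda$ its Jacobi fields have at least three zeros in $[0,r]$. This contradicts (P2).
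\end{proof}

\end{document}
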